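\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Conformal heat flow and the maximum principle]{A maximum principle proof that the conformal heat flow is smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Park proved that the conformal heat flow of harmonic maps forms no singularity in finite time.
We give a short proof which uses neither $\varepsilon$-regularity nor any energy estimate.
The maximum principle bounds the speed of the map, and the gradient estimate for the Poisson equation, applied to the difference of two time slices, then bounds its derivative.
The argument only requires the sectional curvature of the target to be at most twice the coupling constant, which is weaker than the original hypothesis.
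\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $(M,g_0)$ be a closed Riemannian surface, let $(N,h)$ be a closed Riemannian manifold, and fix $a,b>0$.
The conformal heat flow (CHF) moves a map $f:M\to N$ and a metric $g=e^{2u}g_0$ according to
\begin{equation}\label{eq1}
\begin{cases}
f_t=\tau_g(f),\\
u_t=b|df|_g^2-a,
\end{cases}
\end{equation}
starting from a smooth map $f(0)=f_0$ and from $u(0)=0$.
Here $\tau_g$ denotes the tension field.
We regard $N$ as a Riemannian submanifold of $\R^L$, so that $\tau(f):=\tau_{g_0}(f)=\Delta f+A(f)(df,df)$, and we let $C_N$ be a bound for the second fundamental form $A$.
Since $M$ has dimension two, \eqref{eq1} is equivalent to
\begin{equation}\label{eq2}
\begin{cases}
f_t=e^{-2u}\tau(f),\\
u_t=be^{-2u}|df|^2-a.
\end{cases}
\end{equation}

When the metric is held fixed, the first equation is the harmonic map flow of Eells--Sampson \cite{ES64}, which stays smooth if $N$ is nonpositively curved.
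For general targets, Struwe \cite{S85} constructed a global weak solution on surfaces with finitely many singular points, and Chang--Ding--Ye \cite{CDY92} showed that such points occur.
Flows in which the domain metric also moves have been studied by Rupflin--Topping \cite{RT16}, M\"uller \cite{M12} and Buzano--Rupflin \cite{BR17}.

Park introduced CHF in \cite{P22} and obtained a weak solution of Struwe's type, in which the flow is continued past each singular time.
He then showed that there is no singular time.

\begin{theorem}[Park \cite{P23}, Theorem 1.2]\label{park}
If $b>2C_N^2+C_N$, then the solution $(f,u)$ of \eqref{eq1} has no finite time singularity, and so is smooth on $M\times[0,\infty)$.
\end{theorem}

Park's proof has two stages.
The first is the $\varepsilon$-regularity theorem of \cite{P22}, which rests on a chain of local integral estimates and shows that energy must concentrate at a singular point.
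The second, in \cite{P23}, excludes concentration by means of a bound for $\iint|df|^2|f_t|^2$.
Park has since treated versions of CHF for regularized $n$-harmonic maps \cite{P25} and for biharmonic maps \cite{P26}, and Zhang \cite{Z26} has studied a flow whose conformal factor solves an elliptic equation.
The last two papers again prove a concentration criterion and then exclude concentration.

We give a direct proof of Theorem \ref{park}, in the following stronger form.

\begin{theorem}\label{main}
Let $a,b>0$, and suppose that the sectional curvature of $N$ is at most $2b$.
For every smooth $f_0:M\to N$, the system \eqref{eq2} has a smooth solution on $M\times[0,\infty)$ with $f(0)=f_0$ and $u(0)=0$.
Every smooth solution on $M\times[0,T)$ with these initial values is a restriction of it.

This holds for \eqref{eq2} on a closed manifold $M$ of any dimension.
\end{theorem}

By the Gauss equation, the sectional curvature of $N$ is at most $C_N^2$.
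Theorem \ref{main} therefore applies as soon as $b\geq C_N^2/2$.
It shows that the flow has no first singular time, which is the assertion of Theorem \ref{park}.
In dimensions other than two the systems \eqref{eq1} and \eqref{eq2} differ, and our statement concerns \eqref{eq2} only.
We do not discuss the behavior as $t\to\infty$, which is also studied in \cite{P23}.

The proof rests on two pointwise estimates.
First, the growth of the conformal factor absorbs the curvature term in the evolution of $|f_t|^2$, so the speed is bounded on finite time intervals.
Second, nearby time slices of $f$ are then uniformly close, and a linear elliptic estimate for their difference shows that the conformal factor and the energy density need a definite time to double their joint maximum.
These estimates are proved in Section \ref{sec2}.
Section \ref{sec3} contains the routine existence and continuation argument, so that no result of \cite{P22,P23} is needed.

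The ingredients have earlier sources.
For the harmonic map flow into a nonpositively curved target, the Bochner formula for $|f_t|^2$ and the resulting bound go back to Eells--Sampson \cite{ES64} and Hartman \cite{H67}.
That a large $b$ produces the right sign for CHF is Park's observation.
He uses it in integrated form \cite[Lemma 2.5]{P23}, and under his hypothesis our Lemma \ref{speed} can also be obtained by letting the exponent in that lemma tend to infinity.
Interpolating a gradient between a function and its Laplacian is classical; see Bethuel--Brezis--H\'elein \cite[Lemma A.1]{BBH93}.
So is the principle that small oscillation controls a quadratic gradient term; see \cite{LSU68}.
What we add is that these facts together control both the map and the conformal factor, which makes the analysis of concentration unnecessary.

From now on $M$ is a closed manifold of any dimension.
All norms and operators on $M$ are those of $g_0$, and $\|\cdot\|_\infty$ is the supremum norm on $M$.

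\section{Pointwise estimates}
\label{sec2}

We begin by removing $a$ from the equations.
Put
\[
s=\frac{e^{2at}-1}{2a},\qquad w=e^{2u+2at}.
\]
The map $t\mapsto s$ is a diffeomorphism of $[0,\infty)$, and $\partial_s=e^{-2at}\partial_t$.
Hence \eqref{eq2} is equivalent to
\begin{equation}\label{eq3}
\begin{cases}
wf_s=\tau(f),\\
w_s=2b|df|^2,
\end{cases}
\end{equation}
and the initial condition is $(f,w)(0)=(f_0,1)$.
Notice that $w$ is nondecreasing in $s$, so $w\geq1$.

We recall the linear elliptic estimate that we need.
Here and below, $C^{k+1/2}$ means $C^{k,1/2}(M)$.

\begin{lemma}[{Gilbarg--Trudinger \cite[Theorem 8.32]{GT01}}]\label{elliptic}
There is a constant $C$ such that, for all smooth $\phi:M\to\R^L$ and all $0<r\leq1$,
\begin{align}
\|d\phi\|_\infty&\leq C\left(r^{-1}\|\phi\|_\infty+r\|\Delta\phi\|_\infty\right),\label{interp}\\
\|\phi\|_{C^{3/2}}&\leq C\left(\|\phi\|_\infty+\|\Delta\phi\|_\infty\right).\label{space holder}
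\end{align}
\end{lemma}

Both inequalities come from the interior $C^{1,1/2}$ estimate on the unit ball, applied to $y\mapsto\phi(\exp_x(rr_0y))$, where $r_0$ is half the injectivity radius.
The rescaled Laplacians have ellipticity constants and $C^1$ coefficient bounds independent of $x\in M$ and $r\leq1$.
For \eqref{space holder} one takes $r=1$.

In the rest of this section, $N$ has sectional curvature at most $2b$, and $(f,w)$ is a smooth solution of \eqref{eq3} on $M\times[0,S)$ with initial value $(f_0,1)$.

\begin{lemma}\label{speed}
We have $|f_s|\leq V:=\|\tau(f_0)\|_\infty$ on $M\times[0,S)$.
\end{lemma}

\begin{proof}
Let $\nabla$ be the connection on $f^*TN$, let $R$ be the curvature tensor of $N$, and write $f_i=df(e_i)$ for a local orthonormal frame $\{e_i\}$ of $M$.
Apply $\nabla_s$ to $wf_s=\tau(f)$.
Using $w_s=2b|df|^2$ on the left and commuting derivatives on the right, we find
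\[
w\nabla_sf_s+2b|df|^2f_s=\operatorname{tr}\nabla^2f_s+\sum_iR(f_s,f_i)f_i.
\]
The curvature assumption gives $\langle R(f_s,f_i)f_i,f_s\rangle\leq2b|f_i|^2|f_s|^2$.
Pairing the equation with $f_s$, we therefore obtain
\[
\tfrac12(w\partial_s-\Delta)|f_s|^2
=-|\nabla f_s|^2+\sum_i\langle R(f_s,f_i)f_i,f_s\rangle-2b|df|^2|f_s|^2\leq0.
\]
Since $w>0$, the maximum principle shows that $\max_M|f_s|$ is nonincreasing.
Its initial value is $V$.
\end{proof}

\begin{prop}\label{gradient}
If $S<\infty$, then $w$, $|df|$ and $|\Delta f|$ are bounded on $M\times[0,S)$, and $df$ is uniformly H\"older continuous in $s$ with exponent $1/2$.
\end{prop}

\begin{proof}
Consider the nondecreasing function
\[
Q(s)=\max_{M\times[0,s]}\left(w+|df|^2\right)\geq1.
\]
The constants in this proof depend only on $M$, $N$, $b$ and $V$.
By \eqref{eq3} and Lemma \ref{speed},
\begin{equation}\label{laplacian}
|\Delta f|\leq Vw+C_N|df|^2\leq CQ(s)\qquad\text{on }M\times[0,s].
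\end{equation}
Let $0\leq\sigma<s<S$ with $s-\sigma\leq1$.
The difference $\phi=f(s)-f(\sigma)$ satisfies $\|\phi\|_\infty\leq V(s-\sigma)$ and $\|\Delta\phi\|_\infty\leq CQ(s)$.
Taking $r=\sqrt{(s-\sigma)/Q(s)}\leq1$ in \eqref{interp} yields
\begin{equation}\label{time holder}
\|df(s)-df(\sigma)\|_\infty\leq C\sqrt{(s-\sigma)Q(s)}.
\end{equation}
Together with $w_s=2b|df|^2$, this gives, at every point of $M$,
\[
\begin{split}
w(s)+|df(s)|^2
&\leq Q(\sigma)+2b(s-\sigma)Q(s)+2\sqrt{Q(s)}\,|df(s)-df(\sigma)|\\
&\leq Q(\sigma)+C_1\sqrt{s-\sigma}\,Q(s)
\end{split}
\]
for some $C_1\geq1$.
The last expression is nondecreasing in $s$ and at least $Q(\sigma)$, so it bounds $w+|df|^2$ at all earlier times too.
Thus
\[
Q(s)\leq Q(\sigma)+C_1\sqrt{s-\sigma}\,Q(s).
\]
It follows that $Q(s)\leq2Q(\sigma)$ whenever $s-\sigma\leq\eta:=(2C_1)^{-2}$.
By iteration,
\[
Q(s)\leq2^{1+s/\eta}\,Q(0)\qquad\text{for all }s<S.
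\]
So $Q$ is bounded, and the remaining claims follow from \eqref{laplacian} and \eqref{time holder}.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec3}

What remains is an application of linear Schauder theory.
For a noninteger $l>0$, let $X^l=C^{l,l/2}(M\times[0,\delta])$ be the parabolic H\"older space.
Its norm $\|\psi\|_l$ is a sum over the derivatives $\partial_s^i\nabla^j\psi$ with $\theta:=l-2i-j>0$.
Each contributes its supremum, its $\theta$-H\"older seminorm in space if $\theta<1$, and its $\theta/2$-H\"older seminorm in time if $\theta<2$.
The space $X^l$ is preserved by products, by composition with smooth functions and by integration in $s$, and $d$ maps $X^{l+1}$ to $X^l$.

\begin{lemma}[{Ladyzhenskaya--Solonnikov--Ural'tseva \cite[Chapter IV, Theorem 5.1]{LSU68}}]\label{schauder}
Let $w,F\in X^l$ with $w\geq1$, and let $\psi_0$ be smooth.
The problem
\[
w\psi_s-\Delta\psi=F,\qquad\psi(0)=\psi_0
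\]
has a unique classical solution, and this solution belongs to $X^{l+2}$.
For $l=1/2$,
\[
\|\psi\|_{5/2}\leq C\left(\|F\|_{1/2}+\|\psi_0\|_{C^{5/2}}\right),
\]
where $C$ depends only on $M$ and on upper bounds for $\delta$ and $\|w\|_{1/2}$.
\end{lemma}

The cited theorem is stated on Euclidean space and passes to $M$ by the usual partition of unity.
The constant does not degenerate as $\delta\to0$, because $w$ and $F$ can be continued as constants in time without increasing their $X^{1/2}$ norms.

The next lemma follows the standard local theory of the harmonic map flow; compare \cite[Chapter 5]{LW08}.
A version in Sobolev spaces is in \cite{P22}.

\begin{lemma}\label{local}
Let $f_0:M\to N$ and $w_0\geq1$ be smooth.
Then \eqref{eq3} has a smooth solution on $M\times[0,\delta]$ with initial value $(f_0,w_0)$, where $\delta>0$ depends only on $M$, $N$, $b$ and an upper bound for $\|f_0\|_{C^{5/2}}+\|w_0\|_{C^{1/2}}$.
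Two smooth solutions with this initial value agree as long as both exist.
\end{lemma}

\begin{proof}
Choose $\pi\in C_c^\infty(\R^L,\R^L)$ equal to the nearest point projection on a tubular neighborhood $U$ of $N$, and extend $A$ to $\R^L$ by $A=-D^2\pi$.
Let $\delta\leq1$.
The constants below depend only on the quantities named in the statement.

If $\chi\in X^{5/2}$ and $\chi(0)=0$, then $\chi$, $d\chi$ and $\nabla d\chi$ vanish at $s=0$ and are H\"older continuous in $s$ with exponents $1$, $3/4$ and $1/4$.
Hence
\begin{equation}\label{small}
\|\chi\|_{3/2}\leq C\delta^{1/4}\|\chi\|_{5/2}.
\end{equation}
Let $B$ be the set of $\R^L$-valued $\phi\in X^{3/2}$ with $\phi(0)=f_0$ and $\|\phi-f_0\|_{3/2}\leq1$.
The expressions
\[
w_\phi=w_0+2b\int_0^s|d\phi|^2,\qquad F_\phi=A(\phi)(d\phi,d\phi)
\]
define bounded Lipschitz maps from $B$ to $X^{1/2}$, uniformly in $\delta$.
Let $\psi=\Phi(\phi)$ solve $w_\phi\psi_s-\Delta\psi=F_\phi$ with $\psi(0)=f_0$.
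If $\tilde\psi=\Phi(\tilde\phi)$, then
\[
(w_\phi\partial_s-\Delta)(\psi-\tilde\psi)=F_\phi-F_{\tilde\phi}-(w_\phi-w_{\tilde\phi})\tilde\psi_s.
\]
Lemma \ref{schauder} gives first $\|\psi\|_{5/2},\|\tilde\psi\|_{5/2}\leq C$, and then $\|\psi-\tilde\psi\|_{5/2}\leq C\|\phi-\tilde\phi\|_{3/2}$.
Applying \eqref{small} to $\psi-f_0$ and to $\psi-\tilde\psi$, we see that $\Phi$ is a contraction of $B$ into itself for small $\delta$.

Let $f$ be the fixed point, and let $w=w_f$.
Whenever $f\in X^{l+1}$, we have $w,F_f\in X^l$, and so $f\in X^{l+2}$ by Lemma \ref{schauder}.
Hence $f$ and $w$ are smooth on $M\times[0,\delta]$.

Next we check that $f$ maps into $N$.
Since $|f-f_0|\leq C\delta^{1/4}$, it maps into $U$ if $\delta$ is small.
Put $P=w\partial_s-\Delta$ and $\rho=f-\pi(f)$.
From $Pf=-D^2\pi(f)(df,df)$ and the chain rule we get $P\rho=-D\pi(f)Pf$.
This vector is tangent to $N$ at $\pi(f)$, whereas $\rho$ is normal there.
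Therefore $P|\rho|^2=-2|d\rho|^2\leq0$, and $\rho\equiv0$ by the maximum principle.

Finally, by \eqref{small}, the map in any smooth solution with initial value $(f_0,w_0)$ lies in $B$ once $\delta$ is small enough, and it is then the fixed point of $\Phi$.
Thus two smooth solutions which agree at some time agree for a short time afterwards.
By continuity they agree as long as both exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{local}, the system \eqref{eq3} has a unique maximal smooth solution $(f,w)$ with initial value $(f_0,1)$, defined on $M\times[0,S)$.
Suppose that $S<\infty$.

By Proposition \ref{gradient} and \eqref{space holder}, the maps $f(s)$ are bounded in $C^{3/2}$.
By Lemma \ref{speed} and Proposition \ref{gradient}, both $f$ and $df$ are uniformly $1/2$-H\"older continuous in $s$.
Consequently $f$ and $df$, and with them
\[
w=1+2b\int_0^s|df|^2\qquad\text{and}\qquad A(f)(df,df),
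\]
are bounded in $X^{1/2}$ on $M\times[0,S']$, uniformly for $S'<S$.
Lemma \ref{schauder} now gives
\[
\sup_{s<S}\left(\|f(s)\|_{C^{5/2}}+\|w(s)\|_{C^{1/2}}\right)<\infty.
\]
So Lemma \ref{local} restarts the flow from any time $s<S$ for a duration $\delta$ independent of $s$.
For $s>S-\delta$, the restarted solution agrees with $(f,w)$ on $[s,S)$ and extends it smoothly beyond $S$.
This contradicts maximality.

Hence $S=\infty$.
Returning to the time $t$ and setting $u=\frac12\log w-at$, we obtain the global smooth solution of \eqref{eq2}.
The uniqueness assertion is that of Lemma \ref{local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBH93}
F.~Bethuel, H.~Brezis and F.~H\'elein,
\emph{Asymptotics for the minimization of a Ginzburg--Landau functional},
Calc. Var. Partial Differential Equations \textbf{1} (1993), 123--148.

\bibitem{BR17}
R.~Buzano and M.~Rupflin,
\emph{Smooth long-time existence of harmonic Ricci flow on surfaces},
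J. Lond. Math. Soc. (2) \textbf{95} (2017), 277--304.

\bibitem{CDY92}
K.-C.~Chang, W.-Y.~Ding and R.~Ye,
\emph{Finite-time blow-up of the heat flow of harmonic maps from surfaces},
J. Differential Geom. \textbf{36} (1992), 507--515.

\bibitem{ES64}
J.~Eells and J.~H.~Sampson,
\emph{Harmonic mappings of Riemannian manifolds},
Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{GT01}
D.~Gilbarg and N.~S.~Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Classics in Mathematics, Springer, 2001.

\bibitem{H67}
P.~Hartman,
\emph{On homotopic harmonic maps},
Canad. J. Math. \textbf{19} (1967), 673--687.

\bibitem{LSU68}
O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva,
\emph{Linear and Quasilinear Equations of Parabolic Type},
Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{LW08}
F.~Lin and C.~Wang,
\emph{The Analysis of Harmonic Maps and Their Heat Flows},
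World Scientific, 2008.

\bibitem{M12}
R.~M\"uller,
\emph{Ricci flow coupled with harmonic map flow},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 101--142.

\bibitem{P22}
W.~Park,
\emph{A new conformal heat flow of harmonic maps},
arXiv:2202.05978.

\bibitem{P23}
W.~Park,
\emph{Smoothness of conformal heat flow of harmonic maps},
arXiv:2304.03444.

\bibitem{P25}
W.~Park,
\emph{Regularized $n$-conformal heat flow and global smoothness},
arXiv:2502.10679.

\bibitem{P26}
W.~Park,
\emph{Extrinsic bi-conformal heat flow and its smoothness},
arXiv:2603.04258.

\bibitem{RT16}
M.~Rupflin and P.~M.~Topping,
\emph{Flowing maps to minimal surfaces},
Amer. J. Math. \textbf{138} (2016), 1095--1115.

\bibitem{S85}
M.~Struwe,
\emph{On the evolution of harmonic mappings of Riemannian surfaces},
Comment. Math. Helv. \textbf{60} (1985), 558--581.

\bibitem{Z26}
Z.~Zhang,
\emph{Harmonic map heat flow coupled to a Green-potential},
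arXiv:2609.25893.

\end{thebibliography}

\end{document}
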